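\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\abs}{\lvert\cdot\rvert}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Complementary Arthur representations]{Complementary Arthur representations and scalar intertwining operators for $p$-adic classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
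The complementary Arthur representations of $p$-adic symplectic and split odd special orthogonal groups were determined by Hazeltine, Jiang, Liu, Lo and Zhang, and independently by Atobe and M\'inguez. We give a short proof of their theorem which uses neither the local intertwining relation nor extended multi-segments. It rests on a result that holds for every irreducible unitary representation $\pi$: if $u_1,\dots,u_r$ are distinct self-dual Speh representations, then the normalized intertwining operator on $(u_1\times\cdots\times u_r)\rtimes\pi$ is a scalar exactly when each $u_i\rtimes\pi$ is irreducible.
\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

Let $F$ be a finite extension of $\mathbb{Q}_p$, and let $G_n$ be $\Sp_{2n}(F)$ or the split group $\SO_{2n+1}(F)$. An irreducible representation of $G_n$ is \emph{of Arthur type} if it lies in a local Arthur packet whose parameter is bounded on the Weil group. Such representations are unitary (\cite{Art13}). As long as the Ramanujan conjecture is open, the study of the discrete spectrum also requires parameters with exponents in $(-\frac12,\frac12)$. The members of their packets are the representations
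\begin{equation}\label{eq Pi}
\Pi=u_1\abs^{x_1}\times\cdots\times u_r\abs^{x_r}\rtimes\pi,\qquad 0<x_i<\tfrac12,
\end{equation}
where $\pi$ is of Arthur type and the $u_i=u_{\rho_i}(a_i,b_i)$ are unitary Speh representations. M{\oe}glin proved that $\Pi$ is irreducible, but it need not be unitary. When it is, it is called a \emph{complementary Arthur representation}.

The following description was conjectured in \cite[Conjecture 5.9]{HJLLZ24} as a step towards the unitary dual. It was proved in \cite[Theorems 1.3 and 6.3]{HJLLZ25}, and the unitarity criterion was obtained independently in \cite[Theorem 4.1]{AM25}. For a recent application, see \cite{Lo26}.

\begin{thm}\label{thm main}
Let $\Pi$ be as in \eqref{eq Pi}.
\begin{enumerate}
\item $\Pi$ is Hermitian if and only if there is an involution $i\mapsto i^\vee$ of $\{1,\dots,r\}$ such that
\begin{equation}\label{eq H}
u_{i^\vee}\cong u_i^\vee\quad\text{and}\quad x_{i^\vee}=x_i\qquad\text{for all }i.
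\end{equation}
\item $\Pi$ is unitary if and only if it is Hermitian and $\#\{j\mid u_j\cong u_i\}$ is even for every $i$ such that $u_i\rtimes\pi$ is reducible.
\end{enumerate}
\end{thm}

Condition \eqref{eq H} says that the parameter of $\Pi$ lies in Arthur's set $\Psi^+_{\mathrm{unit}}(G_n)$.

The difficulty in Theorem \ref{thm main} is to show that a certain intertwining operator is not a scalar. In \cite{HJLLZ25}, its eigenvalues are expressed through Arthur's local intertwining relation and M{\oe}glin's multiplicity one theorem. They are then computed from Atobe's parametrization of the packets and his decomposition of $u\rtimes\pi$ (\cite{Ato22a,Ato22b}), Xu's non-vanishing criterion (\cite{Xu21}), and a combinatorial theory of intervals of extended segments. The proof in \cite{AM25} follows similar lines, and related combinatorics is developed in \cite{BS25}.

In this paper, we prove Theorem \ref{thm main} without decomposing any induced representation of $G_n$. For an irreducible unitary self-dual representation $\tau$ of a general linear group, let $K_\tau(0)\in\End(\tau\rtimes\pi)$ be the leading term at $t=0$ of the standard intertwining operator $\tau\abs^t\rtimes\pi\to\tau\abs^{-t}\rtimes\pi$. Our main result is the following.

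\begin{thm}\label{thm scalar}
Let $\pi$ be any irreducible unitary representation of $G_m$. Let $u_1,\dots,u_r$ be pairwise non-isomorphic self-dual Speh representations, and put $\tau=u_1\times\cdots\times u_r$. Then $K_\tau(0)$ is a scalar if and only if $u_i\rtimes\pi$ is irreducible for all $i$.
\end{thm}

Theorem \ref{thm main} follows from this by standard reductions, essentially those of \cite[\S6]{HJLLZ25}. The theory of Arthur packets enters only through the two facts used above to set up the problem: $\pi$ is unitary, and M{\oe}glin's irreducibility theorem holds (Theorem \ref{thm Moeglin}).

For $r=1$ and discrete series $u_1$ and $\pi$, Theorem \ref{thm scalar} follows from Harish-Chandra's commuting algebra theorem (\cite[Theorem 5.5.3.2]{Sil79}). The conclusion of that theorem fails in our setting, since $u\rtimes\pi$ can have length greater than two. We replace it by Proposition \ref{prop key}. This says that if an endomorphism of $u\rtimes\pi$ can be moved past a representation $\sigma$ by an isomorphism $u\times\sigma\cong\sigma\times u$, then either it is a scalar or one explicit Jacquet module embeds in another. The proof is a support argument, and uses only that $u$ has an irreducible Jacquet module. We apply it twice:
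\begin{enumerate}
\item[(i)] with $\sigma$ the first-order deformation of $u$, to treat the case $r=1$;
\item[(ii)] with $\sigma=u_2\times\cdots\times u_r$, to reduce to that case.
\end{enumerate}

Proposition \ref{prop key} is modeled on the argument of Kang, Kashiwara, Kim and Oh that a scalar $R$-matrix forces irreducibility (\cite{KKKO15}), as adapted to $\GL_n(F)$ by Lapid and M\'inguez (\cite[\S2]{LM18}). An earlier argument of this kind is in \cite{NT98}. In (i), we differentiate a product of three intertwining operators at the origin. This is borrowed from Sklyanin's derivation of the Hamiltonian of an open spin chain (\cite{Skl88}). The link between unitarity and non-scalar operators is due to Mui\'c and Tadi\'c (\cite[\S2]{MT11}).

In \S\ref{sec pre}, we list the results that we quote. In \S\ref{sec operators}, we introduce the intertwining operators and the unitarity criterion. Proposition \ref{prop key} is proved in \S\ref{sec key}, and the two theorems in \S\ref{sec proof}.

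\section{Notation and Preliminaries}\label{sec pre}

All representations are smooth and complex. We write $\GL_d$ for $\GL_d(F)$, use $\times$ and $\rtimes$ for normalized parabolic induction, and put $\tau_t=\tau\otimes\lvert\det\rvert^t$. A morphism $R$ between representations of $\GL_d$ induces a morphism $R\rtimes1_\pi$, which we again call $R$.

Let $V_1\subset V_2\subset\cdots$ be the standard flag in $F^n$, or the standard isotropic flag in the space on which $G_n$ acts. The stabilizer $P_d$ of $V_d$ in $G_n$ has Levi factor $\GL_d\times G_{n-d}$. We identify $P_d\backslash G_n$ with the space of isotropic $d$-dimensional subspaces by $P_dg\mapsto g^{-1}V_d$, and likewise for other flag varieties. Vectors of an induced representation are then sections over a compact space, and can be multiplied by locally constant functions on it.

\subsection{Speh representations}

Let $\rho$ be an irreducible unitary supercuspidal representation of $\GL_k$, and let $a,b\geq1$. Put $A=\frac{a+b}2-1$ and $B=\frac{a-b}2$. The \emph{Speh representation} $u_\rho(a,b)$ of $\GL_{kab}$ is given in the Langlands classification by $b$ segments of length $a$:
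\[
u_\rho(a,b)=L(\Delta_\rho[B,-A],\Delta_\rho[B+1,-A+1],\dots,\Delta_\rho[A,-B]).
\]
We use three facts about general linear groups.

\begin{enumerate}
\item[(G1)] (\cite{Ber84,Tad86}) Speh representations are unitary, and a product of irreducible unitary representations is irreducible. If $\eta$ is a product of Speh representations and $0<t<\frac12$, then $\eta_t\times\eta_{-t}$ is irreducible and unitary. The twists of Speh representations are prime elements of the Grothendieck ring of the general linear groups, which is a polynomial ring.

\item[(G2)] (\cite[Theorem 2.1]{KL12}) The normalized Jacquet module of $u=u_\rho(a,b)$ along the standard parabolic subgroup of type $(kab-k,k)$ is irreducible. It equals $u^-\boxtimes\nu$, where $\nu=\rho\abs^{(b-a)/2}$ and $u^-$ is obtained from $u$ by replacing the last segment by $\Delta_\rho[A,-B+1]$.

\item[(G3)] (\cite[\S\S7--8]{Zel80}, \cite{Rod82}) For multi-segments $\mm$ and $\nn$, the product $L(\mm)\times L(\nn)$ has $L(\mm+\nn)$ as a constituent. The multi-segment of any other constituent arises from $\mm+\nn$ by repeatedly replacing two linked segments by their union and intersection.
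\end{enumerate}

For a nonzero representation $\tau$ of finite length, let $s(\tau)$ be the minimum of $\sum_{\Delta\in\mm}(\#\Delta)^2$ over the constituents $L(\mm)$ of $\tau$. The operation in (G3) increases this sum. Hence
\begin{equation}\label{eq s}
s(\tau\times\tau')=s(\tau)+s(\tau'),\qquad s(u^-)=s(u)-(2a-1).
\end{equation}

\subsection{Unitarity and representations of Arthur type}

The following facts are standard; see \cite[\S3]{Tad93}, \cite[Lemma 3.3]{LMT04} and \cite[\S2]{MT11}. Here $\tau$ and $\pi$ are irreducible.

\begin{enumerate}
\item[(U1)] The representations $\tau\rtimes\pi$ and $\tau^\vee\rtimes\pi$ have the same composition factors.
\item[(U2)] If $\tau$ and $\pi$ are unitary, then $\tau\rtimes\pi$ is unitary, hence semisimple. Conversely, if they are Hermitian and $\tau\rtimes\pi$ is irreducible and unitary, then they are unitary.
\item[(U3)] In a path of irreducible Hermitian representations obtained by varying the exponents of an induction continuously, either all members are unitary or none is.
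\end{enumerate}

\begin{thm}[{\cite[Theorem 2.2.1]{Art13}, \cite[Proposition 5.1]{Moe11}}]\label{thm Moeglin}
Let $\pi$ be of Arthur type. Then $\pi$ is unitary, and every induced representation \eqref{eq Pi} is irreducible. Moreover, $u\rtimes\pi$ is irreducible for every Speh representation $u$ that is not self-dual.
\end{thm}

The next result is needed only for Part (1) of Theorem \ref{thm main}. Let $\CC$ contain exactly one member of each pair $\{\rho,\rho^\vee\}$ of non-self-dual irreducible unitary supercuspidal representations.

\begin{thm}[{\cite[Theorem 4.2]{Tad09}}]\label{thm Tadic}
Every irreducible representation $\Pi$ of $G_n$ is uniquely an irreducible induction $\theta(\Pi)\rtimes X(\Pi)$, where the supercuspidal support of $\theta(\Pi)$ consists of real twists of members of $\CC$, and the general linear part of the supercuspidal support of $X(\Pi)$ consists of real twists of self-dual representations. If $\Pi$ is Hermitian, then so is $\theta(\Pi)$.
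\end{thm}

\section{Intertwining operators and a criterion for unitarity}\label{sec operators}

\subsection{Normalized operators}

We restrict functions to the standard maximal compact subgroup. A family of induced representations depending on $t\in\BC$ then acts on a fixed space, with a fixed inner product if the data at $t=0$ are unitary. We write $\doteq$ for equality up to a nonzero scalar, which may depend meromorphically on $t$.

Let $\tau,\tau'$ be irreducible representations of general linear groups, and let $Z$ be a representation of $G_m$ of finite length. There are standard intertwining operators
\[
M_{\tau,\tau'}(t):\tau\times\tau'_t\to\tau'_t\times\tau,\qquad
J_{\tau,Z}(t):\tau_t\rtimes Z\to\tau_{-t}\rtimes Z.
\]
For the second, we assume that $\tau$ is self-dual and fix an identification of $\tau$ with its Weyl conjugate. These operators have the following properties (\cite[IV.1--IV.3]{Wal03}; the generic irreducibility behind (I3) is \cite[Th\'eor\`eme 3.2]{Sau97}).

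\begin{enumerate}
\item[(I1)] They are nonzero and meromorphic in $t$, with a common denominator for all vectors. The operator $J_{\tau,Z}(t)$ commutes with $1_\tau\rtimes e$ for every $e\in\End(Z)$.
\item[(I2)] They are compatible with induction in stages, and multiplicative for products of Weyl group elements whose lengths add.
\item[(I3)] For irreducible data, the composite of an operator with the one in the opposite direction is a scalar meromorphic function. For unitary data and imaginary $t$, the two operators are adjoint up to a constant.
\end{enumerate}

For the rest of this section, $\tau,\tau'$ and $\pi$ are irreducible and unitary. By (I3), on the imaginary axis $J_{\tau,\pi}(t)^*J_{\tau,\pi}(t)$ is a non-negative scalar, given by a nonzero meromorphic function. Its order at $0$ is therefore an even integer $2l$. The family
\[
K_\tau(t):=t^{-l}J_{\tau,\pi}(t)
\]
is bounded near $0$ on the imaginary axis. Hence it is holomorphic near $0$, and $K_\tau(0)$ is a nonzero multiple of a unitary operator. In the same way we obtain $R_{\tau,\tau'}(t)\doteq M_{\tau,\tau'}(t)$, holomorphic and invertible near $0$. We are free to rescale these families by constants.

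We need two instances of (I2). Let $u$ and $\sigma$ be irreducible, unitary and self-dual. First, the operator for $(u\times\sigma)_t\rtimes\pi$ reflects $\sigma$, exchanges the two factors, and then reflects $u$. Taking leading terms gives
\begin{equation}\label{eq product}
K_{u\times\sigma}(0)\doteq R^{-1}\,(1_\sigma\rtimes K_u(0))\,R\,(1_u\rtimes K_\sigma(0)),\qquad R=R_{u,\sigma}(0).
\end{equation}
Here the final $R^{-1}$ identifies $\sigma\times u$ with $u\times\sigma$. As these are irreducible, such an identification is unique up to a scalar.

Second, the operator for $u_t\rtimes(u\rtimes\pi)$ moves $u_t$ past $u$, reflects it, and moves it back. Using (I3) for the first step, we get
\begin{equation}\label{eq sandwich}
J_{u,\,u\rtimes\pi}(t)\doteq R_{u,u}(-t)\,(1_u\rtimes K_u(t))\,R_{u,u}(t)^{-1}.
\end{equation}

\subsection{The criterion}

The following lemma is essentially contained in \cite[\S2]{MT11}. We include its proof.

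\begin{lemma}\label{lem criterion}
Suppose that $\tau$ is self-dual and that $\Pi_t=\tau_t\rtimes\pi$ is irreducible for $0<t<\frac12$. Then $\Pi_t$ is unitary for one, or equivalently every, such $t$ if and only if $K_\tau(0)$ is a scalar.
\end{lemma}

\begin{proof}
For real $t$, the fixed inner product identifies $\Pi_{-t}$ with the Hermitian dual of $\Pi_t$. By (U1) and (U3), the unitarity of $\Pi_t$ is independent of $t\in(0,\frac12)$.

Suppose that the $\Pi_t$ are unitary. By Schur's lemma, for small $t>0$ there is $c_t$ with $\lvert c_t\rvert=1$ and $c_tK_\tau(t)\geq0$. Letting $t\to0$ along a subsequence, we find that a nonzero multiple of $K_\tau(0)$ is both positive and unitary. So $K_\tau(0)$ is a scalar.

Conversely, suppose that $K_\tau(0)=1$. For small real $t$, the self-adjoint operator $K_\tau(t)+K_\tau(t)^*$ intertwines $\Pi_t$ with $\Pi_{-t}$, and it equals $2$ at $t=0$. It is nonzero on some interval $[0,\varepsilon)$, hence invertible there by irreducibility. By continuity, it stays positive definite on each finite-dimensional isotypic space of the maximal compact subgroup. Thus $\Pi_t$ is unitary for $0<t<\varepsilon$.
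\end{proof}

\section{Endomorphisms and Jacquet modules}\label{sec key}

In this section, $u=u_\rho(a,b)$ is a Speh representation of $\GL_d$, with $\rho$ a representation of $\GL_k$, and $\pi$ is an irreducible representation of $G_m$.

For a representation $\sigma$ of $\GL_n$, let $\Jac(\sigma)$ be its normalized Jacquet module of type $(n-k,k)$, taken to be zero if $n<k$. We write $\Jac(\sigma)\times u$ for the representation of $\GL_{n+d-k}\times\GL_k$ obtained by inducing with $u$ in the first factor. Let
\[
p:u\to\Jac(u)=u^-\boxtimes\nu
\]
be the natural projection.

\begin{prop}\label{prop key}
Let $\sigma$ be a representation of $\GL_n$ of finite length, and let $R:u\times\sigma\to\sigma\times u$ be an isomorphism. Suppose that $e\in\End(u\rtimes\pi)$ and $e'\in\End(\sigma\rtimes\pi)$ satisfy
\begin{equation}\label{eq exchange}
(1_\sigma\rtimes e)\,R=R\,(1_u\rtimes e').
\end{equation}
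If $e$ is not a scalar, then there is an embedding
\begin{equation}\label{eq embedding}
(u^-\times\sigma)\boxtimes\nu\hookrightarrow\Jac(\sigma)\times u.
\end{equation}
\end{prop}

\subsection{The support of a non-scalar endomorphism}

We first show that for a non-scalar $e$, the value $(ef)(1)$ depends on the values of $f$ near some other point. Write $P=P_d\subset G_{d+m}$, and let $N$ be its unipotent radical.

\begin{lemma}\label{lem support}
If $e\in\End(u\rtimes\pi)$ is not a scalar, then there are $w\in G_{d+m}$ and a proper subspace $U\subsetneq\Jac(u)$ with the following properties.
\begin{enumerate}
\item[(a)] $V_d\cap wV_d\subset V_{d-k}$.
\item[(b)] For each $v\in u$ with $p(v)\notin U$, there is $y\in\pi$ such that
\[
e(\chi f)(1)\neq0
\]
whenever $f\in u\rtimes\pi$ has $f(w)=v\otimes y$ and $\chi$ is the characteristic function of a sufficiently small compact open neighborhood of $Pw$ in $P\backslash G_{d+m}$.
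\end{enumerate}
\end{lemma}

\begin{proof}
Put $E=u\boxtimes\pi$, and define
\[
\beta(f,\xi)=\langle(ef)(1),\xi\rangle,\qquad f\in u\rtimes\pi,\ \xi\in E^\vee.
\]
Then $\beta(hf,h\xi)=\delta_P^{1/2}(h)\beta(f,\xi)$ for $h\in P$. So the support of $\beta$, viewed as a distribution on $P\backslash G_{d+m}$, is a closed union of $P$-orbits. There are finitely many orbits. If the support were contained in the base point, then $(ef)(1)$ would depend only on $f(1)$, and $e$ would be a scalar by Schur's lemma for $E$. Hence some orbit $P\backslash PwP$ with $w\notin P$ is an open subset of the support.

Let $w$ represent the shortest Weyl group element in its double coset. Then $Q=\GL_d\cap wPw^{-1}$ is a standard parabolic subgroup of $\GL_d$, with unipotent radical $N_Q=\GL_d\cap wNw^{-1}$ (\cite[2.11]{BZ77}). It is the stabilizer of the flag
\[
V_d\cap wV_d\ \subset\ V_d\cap(wV_d)^\perp\ \subset\ V_d .
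\]

Put $S=P\cap w^{-1}Pw$. By Frobenius reciprocity for compact induction (\cite[2.29]{BZ76}), there is a nonzero bilinear form $\lambda$ on $E\times E^\vee$ such that
\[
\beta(f,\xi)=\int_{S\backslash P}\delta_P^{-1/2}(h)\,\lambda(f(wh),h\xi)\,dh
\]
whenever the support of $f$ meets that of $\beta$ only in our orbit. It satisfies
\begin{equation}\label{eq lambda}
\lambda(whw^{-1}z,h\xi)=\mu(h)\lambda(z,\xi),\qquad h\in S,
\end{equation}
for a positive character $\mu$ of $S$. The integrand is locally constant. So for given $f$ and $\xi$, and all sufficiently small $\chi$ as in (b),
\begin{equation}\label{eq germ}
\beta(\chi f,\xi)=c\,\lambda(f(w),\xi)\quad\text{with }c>0.
\end{equation}

Now let
\[
u_0=\{v\in u\mid\lambda(v\otimes y,\xi)=0\text{ for all }y\in\pi,\ \xi\in E^\vee\}.
\]
This is a proper subspace of $u$, and it is $Q$-stable by \eqref{eq lambda}. The unipotent group $w^{-1}N_Qw\subset N$ acts trivially on $E^\vee$, and $\mu$ is trivial on it. So $N_Q$ acts trivially on $u/u_0$, and $u/u_0$ is a nonzero quotient of the Jacquet module $u_{N_Q}$.

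The supercuspidal support of $u$ consists of twists of $\rho$. This has two consequences. First, the block sizes of $Q$ are multiples of $k$. Since $wV_d\neq V_d$, this gives (a). Second, $u/u_0$ has nonzero coinvariants under the standard unipotent radical of type $(k,\dots,k)$, and hence under its subgroup of type $(d-k,k)$. That is, $U=p(u_0)$ is a proper subspace of $\Jac(u)$. If $p(v)\notin U$, then $v\notin u_0$, and (b) follows from \eqref{eq germ}.
\end{proof}

\subsection{Proof of Proposition \ref{prop key}}

We work in $G=G_{n+d+m}$, and regard $G_{d+m}$ as a factor of the Levi subgroup of $P_n$. Put $V=V_{n+d}$ and $H=V_{n+d-k}$. Let $w$ and $U$ be as in Lemma \ref{lem support}. In the present notation, Part (a) reads
\begin{equation}\label{eq VwV}
V\cap wV\subset H.
\end{equation}
Consider the space
\[
\CF=\{\phi\in u\times\sigma\mid\phi(g)=0\text{ whenever }g^{-1}V_d\subset H\}.
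\]
It is stable under the stabilizer of $H$ in $\GL_{n+d}$. We claim that
\begin{equation}\label{eq claim}
(1_\sigma\otimes p)\big((R\phi)(1)\big)=0\qquad\text{for all }\phi\in\CF.
\end{equation}

Suppose not. As $\phi$ runs over $\CF$ and $\ell$ over the linear forms on $\sigma$, the vectors $(\ell\otimes p)((R\phi)(1))$ span a nonzero subrepresentation of $\Jac(u)$. By (G2), they span all of $\Jac(u)$. So we can choose $\phi$ and $\ell$ such that $v=(\ell\otimes1)((R\phi)(1))$ satisfies $p(v)\notin U$. Take $y$ as in Lemma \ref{lem support}(b), and choose $f\in(u\times\sigma)\rtimes\pi$ with $f(w)=\phi\otimes y$. Let $\chi$ be the characteristic function of a small compact open neighborhood of $w^{-1}V$ in $P_{n+d}\backslash G$. We apply both sides of \eqref{eq exchange} to $\chi f$ and evaluate at $1$.

\emph{The right-hand side gives zero.} By induction in stages, $f$ is a section over the space of isotropic flags $W'\subset W$ of dimensions $d$ and $n+d$. The flags with $W=w^{-1}V$ correspond to the elements $gw$ with $g\in\GL_{n+d}$, and the value of $f$ there is a multiple of $\phi(g)\otimes y$. If such a flag has $W'\subset V$, then $g^{-1}V_d\subset V\cap wV\subset H$ by \eqref{eq VwV}, so this value is zero.

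The flags with $W'\subset V$ at which $f$ is nonzero form a compact set. We have just seen that its projection to $P_{n+d}\backslash G$ misses $w^{-1}V$. Hence, for small $\chi$, the section $\chi f$ vanishes at every flag with $W'\subset V$.

The operator $1_u\rtimes e'$ acts separately on each fiber $\{W'=\text{constant}\}$, so it preserves this vanishing. In particular, $(1_u\rtimes e')(\chi f)$ vanishes on the fiber $W=V$. Since $R$ acts separately on each fiber $\{W=\text{constant}\}$, the section $R(1_u\rtimes e')(\chi f)$ vanishes at $1$.

\emph{The left-hand side does not.} View $Rf$ as a function on $G$ with values in $\sigma\otimes u\otimes\pi$. Restricting it to $G_{d+m}$ and applying $\ell$, we obtain $f_0\in u\rtimes\pi$ with $f_0(w)=v\otimes y$. Since $R$ commutes with multiplication by $\chi$,
\[
(\ell\otimes1)\Big(\big((1_\sigma\rtimes e)R(\chi f)\big)(1)\Big)=e(\chi f_0)(1).
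\]
On the right, $\chi$ is restricted to $P\backslash G_{d+m}$, the closed set of those $W$ that contain $V_n$. For small $\chi$, this is nonzero by Lemma \ref{lem support}(b). The contradiction proves \eqref{eq claim}.

It remains to apply the geometric lemma (\cite[2.12 and 5.2]{BZ77}). The Jacquet module of $u$ of type $(d-j,j)$ is zero for $0<j<k$. So only the open and the closed orbit of the stabilizer of $H$ contribute to $\Jac(u\times\sigma)$ and to $\Jac(\sigma\times u)$. This has two consequences.
\begin{itemize}
\item The image of $\CF$ in $\Jac(u\times\sigma)$ is $(u^-\times\sigma)\boxtimes\nu$.
\item The kernel of the map $\Jac(\sigma\times u)\to(\sigma\times u^-)\boxtimes\nu$, given by restricting functions to $\GL_{n+d-k}$ and applying $1_\sigma\otimes p$, is $\Jac(\sigma)\times u$.
\end{itemize}
By \eqref{eq claim}, applied to the translates of $\phi$ under $\GL_{n+d-k}$, the isomorphism $\Jac(R)$ maps the first of these subrepresentations into the second. This gives \eqref{eq embedding}. \qed

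\section{Proof of the main theorems}\label{sec proof}

\subsection{The case of one Speh representation}

\begin{prop}\label{prop one}
Let $u$ be a self-dual Speh representation, and let $\pi$ be irreducible and unitary. If $K_u(0)$ is a scalar, then $u\rtimes\pi$ is irreducible.
\end{prop}

\begin{proof}
By (U2), it suffices to show that every $e\in\End(u\rtimes\pi)$ is a scalar. Since $u\times u$ is irreducible, $R_{u,u}(0)$ is also a scalar. After rescaling, we may write
\[
K_u(t)=1+tK'+\cdots,\qquad R_{u,u}(t)=1+tR'+\cdots.
\]
From now on, we work modulo $t^2$. Let $\sigma$ be the resulting reduction of $u_t$. It is the space $u\otimes\BC[t]/(t^2)$, on which $g$ acts by $u(g)(1+t\log\lvert\det g\rvert)$. Then $R=1+tR'$ is an isomorphism $u\times\sigma\to\sigma\times u$.

Let $I_t=I_0+tI'$ denote the action of $G_{d+m}$ on $\sigma\rtimes\pi$. The relation $K_u(t)I_t=I_{-t}K_u(t)$ gives $[K',I_0]=-2I'$. Hence $C=1+\frac t2K'$ satisfies $CI_t=I_0C$, and therefore
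\[
e':=C^{-1}eC\in\End(\sigma\rtimes\pi).
\]

By (I1), the right-hand side of \eqref{eq sandwich} commutes with $1\rtimes e$. Its derivative at $0$ is $1\rtimes K'-2R'$. So $1\rtimes e$ also commutes with
\[
1+\tfrac t2(1\rtimes K'-2R')=(1\rtimes C)R^{-1}.
\]
This says exactly that $(1_\sigma\rtimes e)R=R(1_u\rtimes e')$.

Suppose that $e$ is not a scalar. Then Proposition \ref{prop key} gives an embedding $(u^-\times\sigma)\boxtimes\nu\hookrightarrow\Jac(\sigma)\times u$. Both sides have twice the length of $u^-\times u$, so it is an isomorphism. Let $\omega_\nu$ be the central character of $\nu$. An element $z$ of the center of $\GL_k$ acts on the left by the scalar $\omega_\nu(z)$. On the right, it acts by $\omega_\nu(z)(1+tk\log\lvert z\rvert)$, which is not a scalar when $\lvert z\rvert\neq1$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm scalar}}

If all $u_i\rtimes\pi$ are irreducible, then all $K_{u_i}(0)$ are scalars. So is $K_\tau(0)$, by \eqref{eq product} and induction on $r$.

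Conversely, suppose that $K_\tau(0)$ is a scalar. We use induction on $r$, the case $r=1$ being Proposition \ref{prop one}. Let $r\geq2$. Write $u_i=u_{\rho_i}(a_i,b_i)$ and $\nu_i=\rho_i\abs^{(b_i-a_i)/2}$, and order the factors so that $a_1$ is maximal. Put $u=u_1$ and $\sigma=u_2\times\cdots\times u_r$. By \eqref{eq product}, the relation \eqref{eq exchange} holds with $e=K_u(0)$ and with $e'$ a multiple of $K_\sigma(0)^{-1}$.

Suppose that $K_u(0)$ is not a scalar. By Proposition \ref{prop key}, $(u^-\times\sigma)\boxtimes\nu_1$ embeds in $\Jac(\sigma)\times u$. By \eqref{eq s}, $u^-\times\sigma$ has a constituent $\zeta$ with
\[
s(\zeta)=s(\tau)-(2a_1-1).
\]
Thus $\zeta\boxtimes\nu_1$ occurs in $\Jac(\sigma)\times u$. Since $\nu_1$ is supercuspidal, the geometric lemma and (G2) show that there is $j\geq2$ with $\nu_j\cong\nu_1$ such that $\zeta$ occurs in
\[
u_1\times\cdots\times u_j^-\times\cdots\times u_r.
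\]
By \eqref{eq s} again, $s(\zeta)\geq s(\tau)-(2a_j-1)$. Hence $a_j\geq a_1$, and so $a_j=a_1$. But $\nu_j\cong\nu_1$ means that $\rho_j\cong\rho_1$ and $b_j-a_j=b_1-a_1$. We conclude that $u_j\cong u_1$, contrary to the hypothesis.

So $K_u(0)$ is a scalar, and by \eqref{eq product} so is $K_\sigma(0)$. Proposition \ref{prop one} and the induction hypothesis finish the proof. \qed

\subsection{Proof of Theorem \ref{thm main}}

By Theorem \ref{thm Moeglin}, $\Pi$ is irreducible. So by (U1), we may permute the factors in \eqref{eq Pi} and replace any of them by its contragredient.

We begin with Part (1). The Hermitian dual of $\Pi$ is
\[
u_1\abs^{-x_1}\times\cdots\times u_r\abs^{-x_r}\rtimes\pi\ \cong\ u_1^\vee\abs^{x_1}\times\cdots\times u_r^\vee\abs^{x_r}\rtimes\pi.
\]
Hence \eqref{eq H} implies that $\Pi$ is Hermitian. For the converse, in the notation of Theorem \ref{thm Tadic} we have
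\[
\theta(\Pi)=\theta(\pi)\times\prod_{\rho_i\in\CC}u_i\abs^{x_i}\times\prod_{\rho_i^\vee\in\CC}u_i^\vee\abs^{-x_i}.
\]
If $\Pi$ is Hermitian, then $\theta(\Pi)$ and $\theta(\pi)$ are Hermitian. Cancel $\theta(\pi)$ in the Grothendieck ring. By the unique factorization in (G1), the remaining multiset of factors is stable under $u\abs^x\mapsto u\abs^{-x}$. This pairs off the indices with $u_i$ not self-dual as required by \eqref{eq H}. For the other indices, we put $i^\vee=i$.

For Part (2), we may assume \eqref{eq H}. Fix $0<t<\frac12$, and move $(x_1,\dots,x_r)$ along a straight line to $(t,\dots,t)$. Along this path the representations are irreducible by Theorem \ref{thm Moeglin} and Hermitian by Part (1). By (U3), we may therefore assume that $x_i=t$ for all $i$.

Pairing off the factors as far as possible, write
\[
u_1\times\cdots\times u_r\cong\eta\times\eta^\vee\times\tau.
\]
Here $\eta$ is a product of Speh representations, and $\tau$ is the product of the distinct self-dual $u_i$ that occur with odd multiplicity. Then
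\[
\Pi\cong(\eta_t\times\eta_{-t})\rtimes(\tau_t\rtimes\pi).
\]
The first factor is irreducible and unitary by (G1), and the second is irreducible and Hermitian. By (U2), $\Pi$ is unitary if and only if $\tau_t\rtimes\pi$ is unitary. By Lemma \ref{lem criterion} and Theorem \ref{thm scalar}, this holds if and only if $u\rtimes\pi$ is irreducible for every Speh factor $u$ of $\tau$. (If $\tau$ is the empty product, both statements are trivially true.)

Finally, $u_i\rtimes\pi$ is always irreducible when $u_i$ is not self-dual, by Theorem \ref{thm Moeglin}. So the condition just obtained is the one in Part (2). \qed

\begin{thebibliography}{HJLLZ25}

\bibitem[Art13]{Art13} J. Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, Amer. Math. Soc. Colloq. Publ. 61, 2013.

\bibitem[Ato22a]{Ato22a} H. Atobe, \emph{Construction of local $A$-packets}, J. Reine Angew. Math. 790 (2022), 1--51.

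\bibitem[Ato22b]{Ato22b} H. Atobe, \emph{On the socles of certain parabolically induced representations of $p$-adic classical groups}, Represent. Theory 26 (2022); arXiv:2109.12819.

\bibitem[AM25]{AM25} H. Atobe and A. M\'inguez, \emph{Unitary dual of $p$-adic split $\SO_{2n+1}$ and $\Sp_{2n}$: the good parity case (and slightly beyond)}, arXiv:2505.09991.

\bibitem[Ber84]{Ber84} J. Bernstein, \emph{$P$-invariant distributions on $\GL(N)$ and the classification of unitary representations of $\GL(N)$ (non-Archimedean case)}, Lecture Notes in Math. 1041, Springer, 1984, 50--102.

\bibitem[BZ76]{BZ76} I. N. Bernstein and A. V. Zelevinsky, \emph{Representations of the group $\GL(n,F)$, where $F$ is a non-Archimedean local field}, Russian Math. Surveys 31 (1976), no. 3, 1--68.

\bibitem[BZ77]{BZ77} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 441--472.

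\bibitem[BS25]{BS25} B. Bo\v{s}njak and A. Stadler, \emph{Irreducibility of the parabolic induction of essentially Speh representations and a representation of Arthur type over a $p$-adic field}, arXiv:2504.01226.

\bibitem[HJLLZ24]{HJLLZ24} A. Hazeltine, D. Jiang, B. Liu, C.-H. Lo and Q. Zhang, \emph{Arthur representations and unitary dual: classical groups}, preprint, October 2024.

\bibitem[HJLLZ25]{HJLLZ25} A. Hazeltine, D. Jiang, B. Liu, C.-H. Lo and Q. Zhang, \emph{On the complementary Arthur representations and unitary dual for $p$-adic classical groups}, arXiv:2505.11381.

\bibitem[KKKO15]{KKKO15} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. 151 (2015), 377--396.

\bibitem[KL12]{KL12} A. Kret and E. Lapid, \emph{Jacquet modules of ladder representations}, C. R. Math. Acad. Sci. Paris 350 (2012), 937--940.

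\bibitem[LM18]{LM18} E. Lapid and A. M\'inguez, \emph{Geometric conditions for $\square$-irreducibility of certain representations of the general linear group over a non-archimedean local field}, Adv. Math. 339 (2018), 113--190.

\bibitem[LMT04]{LMT04} E. Lapid, G. Mui\'c and M. Tadi\'c, \emph{On the generic unitary dual of quasisplit classical groups}, Int. Math. Res. Not. 2004, no. 26, 1335--1354.

\bibitem[Lo26]{Lo26} C.-H. Lo, \emph{On unitary representations of $p$-adic $\Sp_{2n}$ and $\SO_{2n+1}$ of purely bad parity}, arXiv:2610.41742.

\bibitem[M{\oe}11]{Moe11} C. M{\oe}glin, \emph{Image des op\'erateurs d'entrelacements normalis\'es et p\^oles des s\'eries d'Eisenstein}, Adv. Math. 228 (2011), 1068--1134.

\bibitem[MT11]{MT11} G. Mui\'c and M. Tadi\'c, \emph{Unramified unitary duals for split classical $p$-adic groups; the topology and isolated representations}, Clay Math. Proc. 13, 2011, 375--438.

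\bibitem[NT98]{NT98} M. Nazarov and V. Tarasov, \emph{On irreducibility of tensor products of Yangian modules}, Int. Math. Res. Not. 1998, no. 3, 125--150.

\bibitem[Rod82]{Rod82} F. Rodier, \emph{Repr\'esentations de $\GL(n,k)$ o\`u $k$ est un corps $p$-adique}, S\'eminaire Bourbaki, exp. 587, Ast\'erisque 92--93 (1982), 201--218.

\bibitem[Sau97]{Sau97} F. Sauvageot, \emph{Principe de densit\'e pour les groupes r\'eductifs}, Compos. Math. 108 (1997), 151--184.

\bibitem[Sil79]{Sil79} A. Silberger, \emph{Introduction to harmonic analysis on reductive $p$-adic groups}, Math. Notes 23, Princeton Univ. Press, 1979.

\bibitem[Skl88]{Skl88} E. K. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A 21 (1988), 2375--2389.

\bibitem[Tad86]{Tad86} M. Tadi\'c, \emph{Classification of unitary representations in irreducible representations of general linear group (non-Archimedean case)}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 335--382.

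\bibitem[Tad93]{Tad93} M. Tadi\'c, \emph{An external approach to unitary representations}, Bull. Amer. Math. Soc. 28 (1993), 215--252.

\bibitem[Tad09]{Tad09} M. Tadi\'c, \emph{On reducibility and unitarizability for classical $p$-adic groups, some general results}, Canad. J. Math. 61 (2009), 427--450.

\bibitem[Wal03]{Wal03} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003), 235--333.

\bibitem[Xu21]{Xu21} B. Xu, \emph{A combinatorial solution to M{\oe}glin's parametrization of Arthur packets for $p$-adic quasisplit $\Sp(N)$ and $\mathrm{O}(N)$}, J. Inst. Math. Jussieu 20 (2021), 1091--1204.

\bibitem[Zel80]{Zel80} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980), 165--210.

\end{thebibliography}

\end{document}
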